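\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\sD}{\sqrt{-\Delta}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\mm}{\mathfrak m}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Op}{Op}

\begin{document}
\title{Optimizers and rank dependence in the relativistic Hartree-type Gagliardo--Nirenberg--Sobolev inequality for fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}
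\maketitle

\begin{abstract}
We study the best constant $\K^{(N)}_{\alpha,q}$ in the inequality that bounds the Riesz energy of order $\alpha\in(0,2)$ of a density matrix of rank at most $N$ by its relativistic kinetic energy and its Schatten norm of order $q$. We prove that optimizers exist for all $\alpha$, $q$, $N$ and occupy the lowest levels of the mean-field operator. For $\alpha\le1$ and every $q>1$ the constants decrease strictly at each step. Previously only $\K^{(2N)}_{\alpha,q}<\K^{(N)}_{\alpha,q}$ was known, for $q$ near one particular exponent. For $\alpha>1$ and $q>1$ we find a sharp transition, governed by the sign of $\sigma=\frac{2-\alpha}{\alpha}(1-\frac1q)-\frac13$. If $\sigma<0$, the inequality without rank constraint has optimizers, all of bounded rank, and $\K^{(N)}_{\alpha,q}$ is eventually constant. If $\sigma>0$, the sequence is eventually strictly decreasing and $N^\sigma\K^{(N)}_{\alpha,q}$ converges to a semiclassical constant. On the curve $\sigma=0$ we give a necessary and sufficient condition for the sequence to be eventually constant.
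\end{abstract}

\noindent{\bf MSC}: 35J20; 35P15; 35Q55

\noindent{\bf Keywords}: Gagliardo--Nirenberg--Sobolev inequality; Lieb--Thirring inequality; finite Fermi system; binding inequality; semiclassical limit

\section{Introduction}

Relativistic fermions that attract each other form a stable system only as long as their kinetic energy controls the interaction. This is the mechanism behind the Chandrasekhar limit, derived from quantum mechanics by Lieb and Yau \cite{LY87}. In mean-field theories the threshold is the best constant in a Gagliardo--Nirenberg--Sobolev (GNS) inequality for density matrices. See Lenzmann and Lewin \cite{LeLe} and Chen, Guo, Nam and Ou Yang \cite{CGNO} for the gravitational case with exchange and pairing terms.

For a bounded operator $\gamma=\sum_j\proj{v_j}\ge0$ on $L^2(\R^3;\mathbb C)$ and for $0<\alpha<2$, write
\[
\rho_\gamma=\sum_j|v_j|^2,\qquad T(\gamma)=\Tr(\sD\gamma),\qquad
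D(f,g)=\iint\frac{f(x)g(y)}{|x-y|^\alpha}\,dx\,dy,\qquad D(f)=D(f,f).
\]
Let $\|\gamma\|_q$ be the norm of the Schatten class $\mathcal S^q$, which is the operator norm if $q=\infty$, and put
\[
\theta=\frac{2-\alpha}{\alpha},\qquad q'=\frac q{q-1}.
\]
For $1\le q\le\infty$ and $1\le N\le\infty$ we consider
\begin{equation}\label{K}
\K^{(N)}_{\alpha,q}=\inf_{1\le\rank\gamma\le N}J(\gamma),\qquad
J(\gamma)=\frac{\|\gamma\|_q^{\theta}\,T(\gamma)}{D(\rho_\gamma)^{1/\alpha}},
\end{equation}
where $\gamma\ge0$ and $\|\gamma\|_q,T(\gamma)<\infty$. The quotient is invariant under translations, dilations and multiplication by positive constants. We call $\gamma$ \emph{normalized} if $\|\gamma\|_q=T(\gamma)=1$. The constants are non-increasing in $N$, and $\K^{(N)}_{\alpha,q}\to\K^{(\infty)}_{\alpha,q}$ by truncation.

The model for this problem is the local one, with an $L^p$ norm of $\rho_\gamma$ in place of $D$. It was studied by Gontier, Lewin and Nazar \cite{GLN} and by Frank, Gontier and Lewin \cite{FGL1,FGL2}. They constructed optimizers and showed, for a range of exponents, that doubling the rank strictly improves the constant. Fractional versions have recently appeared in \cite{CDGW,CY}.

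Problem \eqref{K} is due to Wu, Zeng and Zhang \cite[Theorem 1.1]{WZZ}. Let $\bar q=\frac{2-\alpha}{(1-\alpha)_+}$ and $N<\infty$. They obtained optimizers for $q\le\bar q$ and compactness of minimizing sequences for $q<\bar q$. Under further conditions, which exclude optimizers of full rank when $\alpha>1$, they identified the occupied states as the lowest eigenfunctions of the mean-field operator. Finally they proved
\begin{equation}\label{doubling}
\K^{(2N)}_{\alpha,q}<\K^{(N)}_{\alpha,q}\qquad\text{for $0<\alpha\le1$ and $q$ close to $\bar q$.}
\end{equation}
The non-relativistic version of Li, Wu and Zeng \cite[Theorem 2]{LWZ} has the corresponding restrictions.

Our first theorem removes these restrictions. To an optimizer $\gamma$ we associate
\[
H_\gamma=\sD-V_\gamma,\qquad V_\gamma=\frac{2T(\gamma)}{\alpha D(\rho_\gamma)}\,\rho_\gamma*|x|^{-\alpha}.
\]
Let $\mu_1\le\mu_2\le\cdots$ be the negative eigenvalues of $H_\gamma$ and let $M\le\infty$ be their number. We set $\mu_j=0$ for $j>M$ and $\K^{(0)}_{\alpha,q}=\infty$.

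\begin{theorem}\label{th1}
Let $0<\alpha<2$, $1\le q\le\infty$ and $1\le N<\infty$. Then $\K^{(N)}_{\alpha,q}$ is positive and attained, and the following hold.
\begin{itemize}
\item[\rm(i)] If $q<\infty$, every normalized minimizing sequence is precompact up to translations in the norm $\|(1-\Delta)^{1/4}\gamma(1-\Delta)^{1/4}\|_1$. If $q=\infty$, this is true if and only if $\K^{(N)}_{\alpha,\infty}<\K^{(N-1)}_{\alpha,\infty}$.
\item[\rm(ii)] Let $\gamma$ be an optimizer. If $q=1$, it has rank one. If $q>1$, it has rank $R=\min\{N,M\}$, there is a gap $\mu_R<\mu_{R+1}$, and
\begin{equation}\label{EL}
\gamma=\frac{\theta\,T(\gamma)}{\sum_{j=1}^R|\mu_j|^{q'}}\sum_{j=1}^R|\mu_j|^{q'-1}\proj{u_j},
\qquad H_\gamma u_j=\mu_ju_j,\quad(u_i,u_j)_{L^2}=\delta_{ij}.
\end{equation}
\item[\rm(iii)] If $0<\alpha\le1$ and $1<q\le\infty$, then every optimizer has $M=\infty$ and rank exactly $N$, and
\begin{equation}\label{strict}
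\K^{(N+1)}_{\alpha,q}<\K^{(N)}_{\alpha,q}.
\end{equation}
\end{itemize}
\end{theorem}

For $q\ge\bar q$, homogeneity alone does not prevent a minimizing sequence from splitting into distant pieces. We show that the pieces belong to $L^1$. Their overlap is then an integrable function of their relative position, while their attraction is not. Part (ii) comes from the strict convexity of $D^{1/\alpha}$, and the gap is a ``no unfilled shells'' property as in \cite{BLLS,FGL2}. Part (iii) follows Zhislin's classical idea that a long-range tail binds infinitely many states. At $\alpha=1$ the tail must beat the sharp constant in Kato's inequality, and it does.

\begin{remark}
In \cite[Theorem 1.4]{WZZ}, the rescaled ground states of the trapped Hartree--Fock model have a rank $r$ with $[N/2]+1\le r\le N$. They converge weakly to an optimizer for $\K^{(N)}_{1,\infty}$ of rank $R\le r$, and strongly if $R=r$. Theorem \ref{th1}(iii) shows that $R=r=N$ for every $N$ and every trapping potential allowed there.
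\end{remark}

The condition $q>1$ in (iii) is necessary by (ii). What happens for $\alpha>1$ depends on the exponent
\begin{equation}\label{sigma}
\sigma=\frac{\theta}{q'}-\frac13 .
\end{equation}
For $\alpha\le\frac32$ it vanishes at $q_c(\alpha)=\frac{6-3\alpha}{6-4\alpha}\in(1,\infty]$, and it is negative for smaller $q$ and positive for larger $q$. For $\alpha>\frac32$ it is always negative.

\begin{theorem}\label{th2}
Let $q>1$ and $\sigma<0$. Then $\K^{(\infty)}_{\alpha,q}$ is positive and attained, and all its optimizers are trace class.
\begin{itemize}
\item[\rm(i)] If $\alpha\le1$, all of them have infinite rank.
\item[\rm(ii)] If $\alpha>1$, all of them have rank at most some $N_*(\alpha,q)<\infty$. Thus $\K^{(N)}_{\alpha,q}=\K^{(\infty)}_{\alpha,q}$ for $N\ge N_*$.
\item[\rm(iii)] There is $\alpha_0<2$, independent of $q$, such that one can take $N_*=1$ for $\alpha_0<\alpha<2$.
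\end{itemize}
\end{theorem}

In particular, for $1<q\le\frac32$ the inequalities \eqref{doubling} and \eqref{strict} hold for all $N$ if and only if $\alpha\le1$.

The closest results to (ii) concern the local mass-supercritical inequality with the operator norm. They are due to Hong, Kwon and Yoon \cite{HKY} and to Duong, Le, Nam and Nguyen \cite{DLNN}. Like these authors, we linearize the problem at an optimizer and count eigenvalues with the Cwikel--Lieb--Rozenblum (CLR) bound. The difficulty is that this requires $V_\gamma\in L^3$, which does not follow from the finiteness of $\|\gamma\|_q$ and $T(\gamma)$. We obtain it from the density estimate in Lemma \ref{density}, which also works at $\sigma=0$.

For $\sigma\ge0$ a classical problem appears. Equip the phase space $\R^3\times\R^3$ with $d\mm=(2\pi)^{-3}dx\,d\xi$. For $0\le f\in L^q(\mm)$ put $\rho_f=(2\pi)^{-3}\int f\,d\xi$ and $T(f)=\int|\xi|f\,d\mm$, define $J(f)$ as in \eqref{K}, and let
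\[
\K^{\cl}_{\alpha,q}=\inf\big\{J(f):\ 0<\mm(\{f>0\})\le1,\ T(f)<\infty\big\}.
\]

\begin{theorem}\label{th3}
\begin{itemize}
\item[\rm(i)] If $\sigma>0$, then $\lim_{N\to\infty}N^\sigma\K^{(N)}_{\alpha,q}=\K^{\cl}_{\alpha,q}\in(0,\infty)$.
\item[\rm(ii)] If $\sigma>0$, then \eqref{strict} holds for all sufficiently large $N$.
\item[\rm(iii)] For each $q\in(\frac32,\infty]$ there is $\alpha_1>1$ such that \eqref{strict} holds for all $N\ge1$ when $0<\alpha<\alpha_1$.
\end{itemize}
\end{theorem}

For $\alpha=1$ and $q=\infty$, part (i) is the known Chandrasekhar asymptotics. We use the coherent state method of \cite{LY87}; see also \cite{FHLS}. In the last theorem
\[
C_\alpha=\pi^{\alpha/2}\,\frac{\Gamma(\frac{3-\alpha}2)}{\Gamma(3-\frac\alpha2)}\Big(\frac4{\sqrt\pi}\Big)^{1-\alpha/3}
\]
is Lieb's sharp Hardy--Littlewood--Sobolev constant \cite{Lieb}.

\begin{theorem}\label{th4}
Let $\sigma=0$. Then
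\begin{equation}\label{Kcl}
0<\K^{(\infty)}_{\alpha,q}\le\K^{\cl}_{\alpha,q}
=\frac\alpha2\Big(\frac{2-\alpha}2\Big)^{\theta}\big[\pi^2(q'+1)(q'+2)(q'+3)\big]^{1/3}C_\alpha^{-1/\alpha},
\end{equation}
and $\K^{(\infty)}_{\alpha,q}$ is attained if it is smaller than $\K^{\cl}_{\alpha,q}$. Any optimizer for $\K^{(\infty)}_{\alpha,q}$ is trace class, and it has finite rank if and only if $\alpha>1$. Consequently, for $1<\alpha\le\frac32$ the sequence $\K^{(N)}_{\alpha,q}$ is eventually constant if and only if $\K^{(N)}_{\alpha,q}\le\K^{\cl}_{\alpha,q}$ for some finite $N$.
\end{theorem}

Theorems \ref{th1}--\ref{th3} together give the following classification.

\begin{corollary}
Let $(\alpha,q)\in(0,2)\times[1,\infty]$ lie off the arc $\{1<\alpha\le\frac32,\ q=q_c(\alpha)\}$. If $q=1$, or if $\alpha>1$ and $\sigma<0$, then $N\mapsto\K^{(N)}_{\alpha,q}$ is eventually constant. In all other cases it is eventually strictly decreasing.
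\end{corollary}

\begin{remark}
Two questions are not settled here. First, on the exceptional arc we do not decide whether the criterion of Theorem \ref{th4} is met. This is a question of the same kind as the Lieb--Thirring conjecture, and it appears to be delicate. At $\alpha=\frac32$, $q=\infty$, one has $\K^{\cl}_{\alpha,q}=1.1933\ldots$, while the single function $(1+|x|^2)^{-3/2}$ already gives $J=\frac{32}{3\pi^2}(\frac{64}{55})^{2/3}=1.1956\ldots$ Second, for $\alpha>1$ and $\sigma>0$ we do not exclude finitely many equalities in \eqref{strict}, except in the range of Theorem \ref{th3}(iii).
\end{remark}

\textbf{Structure of the paper.} Section \ref{S2} treats a fixed finite rank and proves Theorem \ref{th1}. Section \ref{S3} treats the problem without rank constraint and proves Theorem \ref{th2}. Section \ref{S4} contains the semiclassical analysis and the proofs of Theorems \ref{th3} and \ref{th4}. The Appendix, which uses only Section \ref{S2}, shows that optimizers are trace class.

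\section{Existence of optimizers and strict monotonicity in the rank}\label{S2}

We first list the known inequalities that we use. Throughout, $p=\frac6{6-\alpha}\in(1,\frac32)$, and its conjugate exponent is $\frac6\alpha$. For $u\in H^{1/2}(\R^3)$,
\begin{equation}\label{T}
T(u):=\|(-\Delta)^{1/4}u\|_2^2=\frac1{2\pi^2}\iint\frac{|u(x)-u(y)|^2}{|x-y|^4}\,dx\,dy\ge S\|u\|_3^2,
\end{equation}
where the sharp constant $S$ is attained at $(1+|x|^2)^{-1}$ \cite[Theorems 7.12 and 8.4]{LL}. By the triangle inequality,
\begin{equation}\label{Sob}
S\|\rho_\gamma\|_{3/2}\le T(\gamma).
\end{equation}
The form $D$ is positive definite on $L^p$, and the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL} states
\begin{equation}\label{HLS}
D(f)\le C_\alpha\|f\|_p^2,\qquad
\|f*|x|^{-\alpha}\|_r\le C\|f\|_s\quad\Big(1<s<r<\infty,\ \frac1r=\frac1s-1+\frac\alpha3\Big).
\end{equation}
This holds for $0<\alpha<3$, with $C$ locally bounded in the exponents. The first inequality is an equality for $f=(1+|x|^2)^{-(6-\alpha)/2}$.

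A potential $0\le V\in L^r$ with $3<r<\infty$ is relatively form compact, so the negative spectrum of $\sD-V$ consists of eigenvalues $\mu_j$. By the CLR bound of Daubechies \cite{Dau}, their number is at most $C\int V^3$. Applying this to $(V-E)_+$ and integrating against $dg(E)$ gives
\begin{equation}\label{CLR}
\sum_jg(|\mu_j|)\le C\int g(V)V^3
\end{equation}
for every continuous non-decreasing $g$ with $g(0)=0$. Hence, for $q>1$, we have $\int V\rho_\gamma\le T(\gamma)+C\|\gamma\|_q\|V\|_{q'+3}^{(q'+3)/q'}$. Optimizing over $V$ yields
\begin{equation}\label{LT}
\|\rho_\gamma\|_{p_0}\le C\big(\|\gamma\|_q^{q'}T(\gamma)^3\big)^{\frac1{q'+3}},\qquad p_0=\frac{q'+3}{q'+2}.
\end{equation}
Note that $p_0-p$ has the sign of $\sigma$. Interpolating between \eqref{Sob} and \eqref{LT}, we get
\begin{equation}\label{interp}
\|\rho_\gamma\|_p^2\le C\|\gamma\|_q^{2-\alpha}T(\gamma)^\alpha,\quad\text{and hence}\quad\K^{(\infty)}_{\alpha,q}>0,\qquad\text{if $q>1$ and $\sigma\le0$.}
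\end{equation}

Finally, since $2/\alpha>1$, the function $z\mapsto\|z\|^{2/\alpha}$ is strictly convex on every inner product space. Thus for $b\ge0$ and real $\rho,\rho'\in L^p$ with $\rho\ne0$,
\begin{equation}\label{convex}
(D(\rho')+b)^{\frac1\alpha}\ge(D(\rho)+b)^{\frac1\alpha}+\frac2\alpha(D(\rho)+b)^{\frac1\alpha-1}D(\rho,\rho'-\rho),
\end{equation}
with equality only if $\rho'=\rho$.

\medskip
\noindent\textit{Proof of Theorem \ref{th1}.} \textbf{I. Existence of optimizers.}
Write $K=\K^{(N)}_{\alpha,q}$. It is positive by \eqref{Sob}, \eqref{HLS} and $\|\rho_\gamma\|_1\le N\|\gamma\|_q$. Every admissible operator has the form $\gamma_U=\sum_{j=1}^N\proj{U^j}$ with $U=(U^1,\dots,U^N)\in H^{1/2}(\R^3;\mathbb C^N)$, where no orthogonality is required. Its density is $|U|^2$, and $\|\gamma_U\|_q=\|G(U)\|_q$, where $G(U)$ is the Gram matrix of the components. Set $T(U)=T(\gamma_U)$ and
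\[
\Phi(U)=\big(G(U),\,T(U),\,D(|U|^2)\big).
\]

If $Z_n\rightharpoonup0$ in $H^{1/2}$, then for each fixed $Y$,
\begin{equation}\label{split}
\Phi(Y+Z_n)=\Phi(Y)+\Phi(Z_n)+o(1).
\end{equation}
This is clear for $G$ and $T$. For $D$ it holds because Rellich's theorem gives $|Y||Z_n|\to0$ strongly and $|Z_n|^2\rightharpoonup0$ weakly in $L^p$. If moreover $\Phi(Z_n)\to(G_0,T_0,D_0)$, then the definition of $K$, applied to $Y+Z_n$, gives
\begin{equation}\label{master}
\|G(Y)+G_0\|_q^\theta\,\big(T(Y)+T_0\big)\ge K\big(D(|Y|^2)+D_0\big)^{1/\alpha}\qquad\text{for all }Y.
\end{equation}
We also use Lions' vanishing lemma \cite{Lions,LeLe}: a bounded sequence in $H^{1/2}$ that does not tend to zero in $L^{2p}$ has, after translations, a subsequence with a nonzero weak limit.

Let $\gamma_{U_n}$ be a normalized minimizing sequence. Then $U_n$ is bounded in $H^{1/2}$ and $D(|U_n|^2)\to K^{-\alpha}$. We pass to subsequences without comment.

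\emph{Step 1. If $U_n(\cdot+y_n)\rightharpoonup U\ne0$, then $U$ and $\sD U$ belong to $L^1\cap L^{3/2}$.}
Take $Z_n=U_n(\cdot+y_n)-U$. By \eqref{split},
\[
\|G(U)+G_0\|_q=T(U)+T_0=1,\qquad D(|U|^2)+D_0=K^{-\alpha}.
\]
Let $V=\frac2\alpha K^\alpha|U|^2*|x|^{-\alpha}\in L^{6/\alpha}$ and $H=\sD-V$. Let $A$ be a contraction of $L^2$ that preserves $H^{1/2}$, acting componentwise. Then $G(AU)\le G(U)$. So \eqref{master} and \eqref{convex} give
\begin{equation}\label{contr}
\Tr(HA\gamma_UA^*)\ge\Tr(H\gamma_U),\qquad\text{with strict inequality unless }|AU|=|U|.
\end{equation}
Let $X$ be the range of $\gamma_U$, let $u\in X$ be a unit eigenvector of $\gamma_U$, and let $\phi\in H^{1/2}\cap X^\perp$ be a unit vector. Rotations in the planes of $(u,\phi)$ and of $(u,i\phi)$ show that $\langle\phi,Hu\rangle=0$. Hence $X$ has an orthonormal basis of eigenfunctions of $H$.

Let $v$ be one of them, with $Hv=\mu v$. The choice $A=1-\proj v$ lowers the trace of $\gamma_U$ by $\langle v,\gamma_Uv\rangle>0$, and lowers $\Tr(H\gamma_U)$ by $\mu\langle v,\gamma_Uv\rangle$. Therefore $\mu<0$ by \eqref{contr}, and
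\begin{equation}\label{resolvent}
v=k*(Vv),\qquad 0<k=\int_0^\infty e^{\mu t}P_t\,dt\in L^1,
\end{equation}
where $P_t$ is the Poisson kernel. By H\"older's inequality, $v\in L^s$ implies $Vv\in L^{\tilde s}$ and $v\in L^{\tilde s}$ whenever $\frac1{\tilde s}=\frac1s+\frac\alpha6\le1$. Starting from $v\in L^2\cap L^3$ and interpolating, we reach $v,Vv\in L^1\cap L^{3/2}$ in finitely many steps. Since $\sD v=Vv+\mu v$, the claim follows.

\emph{Step 2. There is only one piece.}
By the vanishing lemma we may assume $U_n\rightharpoonup U\ne0$. Suppose that $U_n-U\not\to0$ in $L^{2p}$. Then $(U_n-U)(\cdot+y_n)\rightharpoonup\tilde U\ne0$ for some $y_n$. Necessarily $|y_n|\to\infty$, so $U_n(\cdot+y_n)\rightharpoonup\tilde U$, and Step 1 applies to both $U$ and $\tilde U$. Thus
\[
e(y)=\int\big(|U(x)|+|\sD U(x)|\big)\,|\tilde U(x-y)|\,dx
\]
is bounded and integrable on $\R^3$.

Now take $Z_n=(U_n-U)(\cdot+y_n)-\tilde U$. Using \eqref{split} twice,
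\[
\Phi(U_n)\to\Phi(U)+\Phi(\tilde U)+(G_0,T_0,D_0).
\]
Consider $Y_\pm=U\pm\tilde U(\cdot-y)$. We have $G(Y_\pm)=G(U)+G(\tilde U)+O(e(y))$, and likewise for $T$. The mean of $|Y_+|^2$ and $|Y_-|^2$ is $|U|^2+|\tilde U(\cdot-y)|^2$. By convexity of $D$, one of the two signs therefore satisfies
\[
D(|Y_\pm|^2)-D(|U|^2)-D(|\tilde U|^2)\ge2D\big(|U|^2,|\tilde U(\cdot-y)|^2\big)\ge c(1+|y|)^{-\alpha}.
\]
Inserting this in \eqref{master}, raised to the power $\alpha$, gives
\[
(1+Ce(y))^2\ge1+cK^\alpha(1+|y|)^{-\alpha}\qquad\text{for all }y.
\]
This is impossible, because $e\in L^1\cap L^\infty$ and $(1+|y|)^{-\alpha}\notin L^1$.

Hence $U_n\to U$ in $L^{2p}$, and $D(|U|^2)=K^{-\alpha}$. Since $\|G(U)\|_q\le1$ and $T(U)\le1$, the definition of $K$ forces both to equal one. So $\gamma_U$ is an optimizer, and
\begin{equation}\label{rest}
T(U_n-U)\to0,\qquad\|G(U)+G_0\|_q=\|G(U)\|_q=1,\qquad G_0=\lim G(U_n-U)\ge0.
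\end{equation}

\textbf{II. Explicit expression of optimizers.}
This part also applies to $N=\infty$ when $q>1$ and $\sigma\le0$. Let $\gamma$ be an optimizer, and let $\gamma'$ be admissible with $\|\gamma'\|_q\le\|\gamma\|_q$. Then $T(\gamma')\ge T(\gamma)\big(D(\rho_{\gamma'})/D(\rho_\gamma)\big)^{1/\alpha}$. By \eqref{convex} with $b=0$,
\begin{equation}\label{linear}
\Tr(H_\gamma\gamma')\ge\Tr(H_\gamma\gamma)=-\theta\,T(\gamma),\qquad\text{with equality only if }\rho_{\gamma'}=\rho_\gamma .
\end{equation}
Thus $\gamma$ solves a linear minimization problem, all of whose minimizers have the same density. In particular $M\ge1$.

Let $q>1$ and $R=\min\{N,M\}$. By Ky Fan's principle and H\"older's inequality, the minimum of the linear problem is
\begin{equation}\label{value}
-\theta\,T(\gamma)=-\|\gamma\|_q\Big(\sum_{j=1}^R|\mu_j|^{q'}\Big)^{1/q'}.
\end{equation}
For $R=\infty$ the sum converges, by \eqref{linear} for finite-rank $\gamma'$. The equality cases show that every minimizer has the form
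\[
c\sum_{j=1}^R|\mu_j|^{q'-1}\proj{u_j}+\delta.
\]
Here the $u_j$ are orthonormal eigenfunctions for the $\mu_j$, $c$ is the constant in \eqref{EL}, and $\delta\ge0$ is supported in $\ker H_\gamma$. Conversely, any choice of such $u_j$, with $\delta=0$, gives a minimizer. Since the density is unique, $\delta=0$. This proves \eqref{EL}.

If $R<\infty$ and $\mu_R=\mu_{R+1}$, we may replace $u_R$ by any unit vector in the span of $u_R$ and $u_{R+1}$. All these vectors must then have the same modulus. By polarization $\overline{u_R}\,u_{R+1}=0$, which contradicts $|u_R|=|u_{R+1}|\not\equiv0$.

For $q=1$, the minimizers are the admissible operators of trace $\|\gamma\|_1$ supported in $\ker(H_\gamma-\mu_1)$. The same argument shows that this space is one-dimensional. This proves (ii).

We can now prove (i). If $q<\infty$, then \eqref{rest} forces $G_0=0$, so $U_n\to U$ in $H^{1/2}$. If $q=\infty$ and $\K^{(N)}_{\alpha,\infty}<\K^{(N-1)}_{\alpha,\infty}$, then $\gamma_U$ has rank $N$ and is a projection by \eqref{EL}. So $G(U)$ is the identity matrix, and again $G_0=0$.

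If instead $\K^{(N)}_{\alpha,\infty}=\K^{(N-1)}_{\alpha,\infty}$, take a normalized optimizer $\gamma$ of rank less than $N$. Choose unit vectors $\phi_n$ orthogonal to its range, with Fourier support in $\{|\xi|\le1/n\}$. After dilations tending to the identity, $\gamma+\proj{\phi_n}$ is a normalized minimizing sequence. All translates of $\phi_n$ tend weakly to zero, so no subsequence of translates converges in $\mathcal S^1$.

\textbf{III. Strict monotonicity for $\alpha\le1$.}
By Fatou's lemma,
\[
\liminf_{|x|\to\infty}|x|^\alpha V_\gamma(x)\ge\frac{2T(\gamma)\Tr\gamma}{\alpha D(\rho_\gamma)}>0.
\]
Kato's inequality states that $|x|^{-1}\le\frac\pi2\sD$, and $\frac\pi2$ is sharp \cite{Herbst}. For $\alpha=1$ it gives $D(\rho_\gamma)\le\frac\pi2T(\gamma)\Tr\gamma$, so the lower limit is at least $4/\pi$. For all $\alpha\le1$ we conclude that $V_\gamma(x)\ge\frac3{\pi|x|}$ when $|x|$ is large.

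By sharpness, there is $\phi\in C_c^\infty(\R^3\setminus\{0\})$ with $T(\phi)-\frac3\pi\int|x|^{-1}|\phi|^2=-1$. Both terms are invariant under $\phi\mapsto\phi_L=L^{-1}\phi(\cdot/L)$, and $\phi_L\rightharpoonup0$ in $\dot H^{1/2}$ as $L\to\infty$. Fix $n$. For large $L$, the functions $\phi_L,\phi_{L^2},\dots,\phi_{L^n}$ have disjoint supports. The matrix of $H_\gamma$ on them has diagonal entries at most $-1$ and off-diagonal entries $o(1)$. Hence $M\ge n$ for every $n$.

By (ii), every optimizer for $\K^{(N)}_{\alpha,q}$ has rank $N$. If $\K^{(N+1)}_{\alpha,q}=\K^{(N)}_{\alpha,q}$, it would also optimize $\K^{(N+1)}_{\alpha,q}$ and so have rank $N+1$. This proves \eqref{strict}.\qed

\section{Existence and nonexistence of finite-rank optimizers for \texorpdfstring{$N=\infty$}{N=infinity}}\label{S3}

We shall use a localization formula. Let $\chi,\eta\ge0$ be smooth, with $\chi^2+\eta^2=1$ and $\chi$ compactly supported. We have the identity
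\[
\sum_{\zeta=\chi,\eta}|\zeta(x)u(x)-\zeta(y)u(y)|^2=|u(x)-u(y)|^2+\operatorname{Re}\big(\overline{u(x)}u(y)\big)\sum_{\zeta=\chi,\eta}|\zeta(x)-\zeta(y)|^2 .
\]
Inserting it in \eqref{T}, as in \cite{LY88}, gives
\begin{equation}\label{IMS}
T(\chi\gamma\chi)+T(\eta\gamma\eta)\le T(\gamma)+\int w\rho_\gamma,\qquad
w(x)=\frac1{2\pi^2}\sum_{\zeta=\chi,\eta}\int\frac{|\zeta(x)-\zeta(y)|^2}{|x-y|^4}\,dy.
\end{equation}
Here $w\le C(1+|x|)^{-4}$. Replacing $\chi,\eta$ by $\chi(\cdot/L),\eta(\cdot/L)$ multiplies $\|w\|_{6/\alpha}$ by $L^{\alpha/2-1}$.

The next lemma is a concentration-compactness argument in the manner of Lions \cite{Lions}. It needs no bound on the trace, and it includes the case $\sigma=0$.

\begin{lemma}\label{cc}
Let $q>1$ and $\sigma\le0$. There is a minimizing sequence $\gamma_n$ for $\K^{(\infty)}_{\alpha,q}$, consisting of finite-rank operators with densities $\rho_n$, such that
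\[
\rho_n\rightharpoonup\rho\ \text{ in }L^p,\qquad D(\rho_n)=D(\rho)=1,\qquad T_n:=T(\gamma_n)\to T_\infty\in(0,\infty].
\]
If $\sigma<0$, then $T_\infty<\infty$. If $T_\infty<\infty$, then $\K^{(\infty)}_{\alpha,q}$ is attained.
\end{lemma}

\begin{proof}
\emph{Step 1. A nonzero limit.}
For $0<\delta\le\infty$ let $[f]_\delta=\sup_{x,\,0<r<\delta}r^{-\alpha/2}\int_{B_r(x)}|f|$. Following Hedberg \cite{Hed}, we sum over dyadic annuli inside and outside $B_r(x)$ and find
\[
\int_{|x-y|<\delta}\frac{|f(y)|}{|x-y|^\alpha}\,dy\le C\big(r^{3-\alpha}\mathcal Mf(x)+r^{-\alpha/2}[f]_\delta\big)\qquad\text{for all }r>0,
\]
where $\mathcal M$ is the maximal operator. The best $r$ gives the bound $C(\mathcal Mf)^{p-1}[f]_\delta^{2-p}$. Therefore
\begin{equation}\label{refined}
\iint_{|x-y|<\delta}\frac{|f(x)||f(y)|}{|x-y|^\alpha}\,dx\,dy\le C\|f\|_p^p\,[f]_\delta^{2-p}.
\end{equation}

Take a finite-rank minimizing sequence with $D(\rho_n)=1$. By \eqref{interp}, $\rho_n$ is bounded in $L^p$, and so $[\rho_n]_\infty\ge c>0$. The symmetries of $J$ allow us to replace $\rho_n$ by $r^{3/p}\rho_n(x_0+r\,\cdot)$, which preserves $D$ and the $L^p$ norm. Hence we may assume that $\int_{B_1}\rho_n\ge c/2$. Along a subsequence, $\rho_n\rightharpoonup\rho\ne0$ and $T_n\to T_\infty$, and $T_\infty>0$ by \eqref{Sob}.

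Since $\|\gamma_n\|_q\le CT_n^{-1/\theta}$, inequality \eqref{LT} shows that $T_n^{3-q'/\theta}$ is bounded away from zero. If $\sigma<0$, the exponent is negative, so $T_\infty<\infty$.

\emph{Step 2. $D(\rho)=1$.}
Let $d=D(\rho)\in(0,1]$, so that $D(\rho_n-\rho)\to1-d$. We may assume that $|\rho_n-\rho|^p$ converges vaguely to a finite measure $\nu$. Fix $\eps>0$, and let $F$ be the finite set of atoms of $\nu$ of mass at least $\eps^p$. Choose $\chi,\eta$ as in \eqref{IMS} with $\chi\in C_c^\infty(\R^3\setminus F)$ and $\|\eta^2\rho\|_p\le\eps$.

If $T_\infty<\infty$, then $\rho_n$ is bounded in $L^{3/2}$, so $F$ is empty. In that case we take for $\chi$ a large dilate of a fixed cutoff, so that also $\|w\|_{6/\alpha}\le\eps$. In both cases,
\begin{equation}\label{error}
\limsup_{n\to\infty}\frac1{T_n}\int w\rho_n\le C\eps .
\end{equation}

Put $f_n=\chi^2(\rho_n-\rho)$. Each point of $\operatorname{supp}\chi$ is the center of a closed ball of $\nu$-measure less than $\eps^p$. By compactness there is $\delta\in(0,\infty)$ with
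\[
\limsup_n\,[f_n]_\delta\le C\limsup_n\sup_x\|f_n\|_{L^p(B_\delta(x))}\le C\eps.
\]
The contribution of $|x-y|\ge\delta$ to $D(f_n)$ tends to zero, because the kernel is bounded there and $f_n\rightharpoonup0$ with fixed compact support. So \eqref{refined} gives $\limsup_nD(f_n)\le C\eps^{2-p}$. Since $\chi^2\rho_n-\rho=f_n-\eta^2\rho=(\rho_n-\rho)-\eta^2\rho_n$, we obtain
\begin{equation}\label{Dsplit}
D(\chi^2\rho_n)\to d,\qquad D(\eta^2\rho_n)\to1-d\qquad\text{as $n\to\infty$ and then $\eps\to0$.}
\end{equation}

Let $\gamma^{1}=\chi\gamma_n\chi$ and $\gamma^{2}=\eta\gamma_n\eta$, and set $t_i=T(\gamma^i)/T_n$ and $a_i=\|\gamma^i\|_q/\|\gamma_n\|_q$. These two operators are the diagonal blocks of the image of $\gamma_n$ under the isometry $u\mapsto(\chi u,\eta u)$. Hence $\|(a_1,a_2)\|_{\ell^q}\le1$. As $\gamma_n$ is minimizing,
\[
D(\rho_{\gamma^i})\le(1+o(1))\,a_i^{2-\alpha}t_i^\alpha .
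\]
Let $\beta=\frac{2-\alpha}q+\alpha=2-\alpha(\sigma+\frac13)>1$. H\"older's inequality gives $\sum_i(a_i^{2-\alpha}t_i^\alpha)^{1/\beta}\le(t_1+t_2)^{\alpha/\beta}$. With \eqref{IMS}, \eqref{error} and \eqref{Dsplit} we arrive at
\[
d^{1/\beta}+(1-d)^{1/\beta}\le1.
\]
Since $d>0$ and $\beta>1$, this forces $d=1$.

\emph{Step 3. The case $T_\infty<\infty$.}
Let $A=(-\Delta)^{1/4}$. The norms $\|\gamma_n\|_q$ and $\|A\gamma_nA\|_1$ are bounded. Along a subsequence, $\gamma_n\to\gamma$ in the weak operator topology and $A\gamma_nA\to A\gamma A$ weakly-$*$ in $\mathcal S^1$. For $W\in C_c^\infty$ the operator $A^{-1}WA^{-1}$ is compact, by the Sobolev and Rellich theorems. Hence $\int W\rho_n\to\int W\rho_\gamma$, and $\rho_\gamma=\rho$. By Step 2 and lower semicontinuity, $\gamma$ is an optimizer.
\end{proof}

\noindent\textit{Proof of Theorem \ref{th2}.}
Positivity and existence follow from \eqref{interp} and Lemma \ref{cc}. By Theorem \ref{thA} in the Appendix, every normalized optimizer $\gamma$ satisfies $\Tr\gamma\le C(\alpha,q)$.

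\textbf{(i). Infinite rank for $\alpha\le1$.} By \eqref{strict}, $\K^{(N)}_{\alpha,q}>\K^{(\infty)}_{\alpha,q}$ for every finite $N$.

\textbf{(ii). Bounded rank for $\alpha>1$.} The density $\rho_\gamma$ is bounded in $L^1\cap L^{3/2}$ in terms of $\alpha$ and $q$, and $s=\frac3{4-\alpha}$ lies in $(1,\frac32)$. So $\|V_\gamma\|_3\le C(\alpha,q)$ by \eqref{HLS}. Part II of Section \ref{S2} and the CLR bound give $\rank\gamma=M\le C\|V_\gamma\|_3^3$.

\textbf{(iii). Rank one for $\alpha$ near $2$.} We have $\|\gamma\|_q\ge\|\gamma\|_\infty$, with equality in rank one. It is therefore enough to treat $q=\infty$. Let $\alpha>\frac32$ and $K=\K^{(\infty)}_{\alpha,\infty}$, and let $\gamma$ be a normalized optimizer. By \eqref{EL} it is the projection onto the negative spectral subspace of $H_\gamma$. Put $V=V_\gamma=\frac2\alpha K^\alpha\rho_\gamma*|x|^{-\alpha}$. The Cauchy--Schwarz inequality for $D$ and \eqref{HLS} give
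\[
\|V\|_{6/\alpha}\le\tfrac2\alpha K^{\alpha}\big(C_\alpha D(\rho_\gamma)\big)^{1/2}=\tfrac2\alpha C_\alpha^{1/2}K^{\alpha/2}.
\]
The function $(1+|x|^2)^{-1}\in H^{1/2}$ is extremal in \eqref{T}, and its square is extremal in \eqref{HLS} at $\alpha=2$. Using it as a trial state gives $\limsup_{\alpha\to2}K\le SC_2^{-1/2}$. Hence $\|V\|_{6/\alpha}\le S+o(1)$ as $\alpha\to2$, uniformly over optimizers.

Lemma \ref{density}, with $\kappa=1$ and $r=6/\alpha$, now bounds $\|\rho_\gamma\|_{2/\alpha}$ uniformly. By \eqref{Sob} and interpolation, $\rho_\gamma$ is uniformly bounded in $L^{6/(9-2\alpha)}$ for $\alpha$ near $2$. So $\|V\|_2\le C$ by \eqref{HLS}. Interpolating between $L^2$ and $L^{6/\alpha}$, we find
\begin{equation}\label{V3}
\|V\|_3\le S+o(1).
\end{equation}

Suppose $M\ge2$. By \eqref{resolvent}, a nonnegative eigenfunction with negative eigenvalue is strictly positive. So one of two orthogonal real eigenfunctions with negative eigenvalues, say $u$, changes sign. By \eqref{T}, $\langle u_+,\sD u_-\rangle\le0$. Testing the equation of $u$ with $u_\pm$ therefore gives
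\[
S\|u_\pm\|_3^2\le T(u_\pm)\le\int Vu_\pm^2\le\|V\|_{L^3(\{\pm u>0\})}\|u_\pm\|_3^2 .
\]
Thus $\int V^3\ge2S^3$, which contradicts \eqref{V3} for $\alpha$ near $2$.\qed

\section{Asymptotic behavior of the best constants}\label{S4}

For $\ell>0$ let $g_\ell(x)=(\pi\ell^2)^{-3/2}e^{-|x|^2/\ell^2}$. For $z=(y,\xi)$ let $\varphi_z(x)=e^{i\xi\cdot x}g_\ell(x-y)^{1/2}$. These coherent states satisfy $\int\proj{\varphi_z}\,d\mm=1$; see \cite[Chapter 12]{LL}. For trace class $\gamma\ge0$ and integrable $f\ge0$ put
\[
f_\gamma(z)=\langle\varphi_z,\gamma\varphi_z\rangle,\qquad\Op(f)=\int f(z)\proj{\varphi_z}\,d\mm(z).
\]
Jensen's inequality, Plancherel's theorem and the triangle inequality for $|\xi|$ give the standard relations
\begin{equation}\label{coh}
\begin{aligned}
\|f_\gamma\|_q&\le\|\gamma\|_q,&\rho_{f_\gamma}&=\rho_\gamma*g_\ell,&T(f_\gamma)&\le T(\gamma)+C\ell^{-1}\Tr\gamma,\\
\|\Op(f)\|_q&\le\|f\|_q,&\rho_{\Op(f)}&=\rho_f*g_\ell,&T(\Op(f))&\le T(f)+C\ell^{-1}\|f\|_1 .
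\end{aligned}
\end{equation}
The classical problem has the additional scaling $f^\lambda(x,\xi)=f(x,\xi/\lambda)$. It multiplies $\mm(\{f>0\})$ by $\lambda^3$, and
\begin{equation}\label{scal}
\|f^\lambda\|_q=\lambda^{3/q}\|f\|_q,\quad\rho_{f^\lambda}=\lambda^3\rho_f,\quad T(f^\lambda)=\lambda^4T(f),\quad J(f^\lambda)=\lambda^{-3\sigma}J(f).
\end{equation}

\begin{lemma}\label{semi}
Let $\sigma\ge0$.
\begin{itemize}
\item[\rm(a)] If $\rank\gamma\le N<\infty$ and $\ell>0$, then
\[
N^{-\sigma}\K^{\cl}_{\alpha,q}\,D(\rho_\gamma*g_\ell)^{1/\alpha}\le\|\gamma\|_q^\theta\big(T(\gamma)+C\ell^{-1}\Tr\gamma\big).
\]
\item[\rm(b)] $\limsup_{N\to\infty}N^\sigma\K^{(N)}_{\alpha,q}\le\K^{\cl}_{\alpha,q}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $\gamma=\sum_{j=1}^Nn_j\proj{u_j}$ with orthonormal $u_j$, and let $f_j(z)=|\langle\varphi_z,u_j\rangle|^2$. Then $\int f_j\,d\mm=1$ and $\sum_jf_j\le1$. Divide phase space into cubes $Q$ of side $\eps$. We can choose disjoint sets $\Omega_j$ with $\mm(\Omega_j\cap Q)=\int_Qf_j\,d\mm$ for every $Q$.

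The function $h=\sum_jn_j\one_{\Omega_j}$ satisfies $\|h\|_q=\|\gamma\|_q$ and $\mm(\{h>0\})\le N$. So $J(h)\ge N^{-\sigma}\K^{\cl}_{\alpha,q}$ by \eqref{scal}. Since $h$ and $f_\gamma$ have the same integral over each cube,
\[
T(h)\le T(f_\gamma)+2\eps\Tr\gamma,\qquad D(\rho_h)\ge\iint\frac{\rho_{f_\gamma}(x)\rho_{f_\gamma}(y)}{(|x-y|+4\eps)^\alpha}\,dx\,dy .
\]
Let $\eps\to0$ and use \eqref{coh}.

(b) By truncation it suffices to consider a bounded $f$ such that $\Omega=\{f>0\}$ is bounded and $0<\mm(\Omega)\le1$. Take $\lambda=N^{1/3}$ and $\ell=N^{-1/6}$, and put $\Gamma=\Op(f^\lambda)$ and $A=\Op((\one_\Omega)^\lambda)$. Then $\Gamma\le\|f\|_\infty A$, $0\le A\le1$ and $\Tr A\le N$. From
\[
|\langle\varphi_z,\varphi_{z'}\rangle|^2=\exp\Big(-\frac{|y-y'|^2}{2\ell^2}-\frac{\ell^2|\xi-\xi'|^2}2\Big)
\]
we obtain
\[
\Tr(A-A^2)=N\int_\Omega(1-\one_\Omega*k_N)\,d\mm=o(N),
\]
where $k_N$ is a Gaussian probability density on $\R^6$ of width $N^{-1/6}$.

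The eigenvalues $a_1\ge a_2\ge\cdots$ of $A$ lie in $[0,1]$ and have sum at most $N$. Hence $\sum_ja_j^2\le\sum_{j\le N}a_j$, and so $\sum_{j>N}a_j=o(N)$. Let $\gamma$ be the part of $\Gamma$ belonging to its $N$ largest eigenvalues. The min-max principle gives $\Tr(\Gamma-\gamma)=o(N)$. Since $\rho_\gamma\le\rho_\Gamma=N\rho_f*g_\ell\le CN$, it follows that $\rho_\gamma/N\to\rho_f$ in $L^1\cap L^{3/2}$. By \eqref{coh} and \eqref{scal},
\[
\|\gamma\|_q\le N^{1/q}\|f\|_q,\qquad T(\gamma)\le N^{4/3}\big(T(f)+o(1)\big).
\]
As $\frac\theta q+\frac43-\frac2\alpha=-\sigma$, we conclude that $N^\sigma J(\gamma)\le J(f)+o(1)$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{th3}.} \textbf{(i). The limit.}
Let $\gamma$ be an optimizer for $\K^{(N)}_{\alpha,q}$, scaled so that $\|\gamma\|_q=N^{1/q}$ and $T(\gamma)=N^{4/3}$. Put $\rho=\rho_\gamma$. Then
\[
N^\sigma\K^{(N)}_{\alpha,q}=\big(N^2/D(\rho)\big)^{1/\alpha}.
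\]
H\"older's inequality and \eqref{LT} give $\|\rho\|_1\le N$ and $\|\rho\|_{p_0}\le CN$. Since $1<p<p_0$, we get $D(\rho)\le CN^2$. Lemma \ref{semi}(b) now shows that $\K^{\cl}_{\alpha,q}>0$ and $D(\rho)\ge cN^2$.

Take $\ell=N^{-1/6}$ and $b=\frac{q'+3}2\ge2$. The condition $\sigma>0$ means $\alpha b<3$. Let $h_\ell=|x|^{-\alpha}-|x|^{-\alpha}*g_\ell*g_\ell$. Since $g_1$ is even, Taylor's formula gives $|h_1(x)|\le C|x|^{-\alpha}(1+|x|)^{-2}$. So $h_1\in L^b$, and $\|h_\ell\|_b=C\ell^{3/b-\alpha}\to0$. By Young's inequality,
\[
|D(\rho)-D(\rho*g_\ell)|\le\|h_\ell\|_b\|\rho\|_{p_0}^2=o(N^2).
\]
We have shown that
\begin{equation}\label{small}
D(\rho*g_\ell)=(1+o(1))D(\rho),\qquad\ell^{-1}\Tr\gamma\le N^{7/6}=o(T(\gamma)).
\end{equation}
Lemma \ref{semi}(a) now gives $\liminf N^\sigma\K^{(N)}_{\alpha,q}\ge\K^{\cl}_{\alpha,q}$, which proves (i).

For fixed $q$, the estimates \eqref{small} are locally uniform in $\alpha$ on $\{\sigma>0\}$. Indeed, the bound on $h_1$ is locally uniform. So is the bound $D(\rho)\ge cN^2$, because the trial states built from a fixed $f$ in Lemma \ref{semi}(b) do not depend on $\alpha$.

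\textbf{(ii). Strict monotonicity for large $N$.}
Suppose that $\K^{(N+1)}_{\alpha,q}=\K^{(N)}_{\alpha,q}$. Then $\gamma$ also optimizes $\K^{(N+1)}_{\alpha,q}$, so $M\le N$ by Theorem \ref{th1}(ii). The sum in \eqref{value} therefore contains all negative eigenvalues of $H_\gamma$. By H\"older's inequality,
\[
\Tr(H_\gamma\gamma')\ge-\theta\,T(\gamma)
\]
for operators $\gamma'\ge0$ of \emph{any} rank with $\|\gamma'\|_q\le\|\gamma\|_q$ and $T(\gamma')<\infty$.

Fix $\lambda>0$ and choose $\gamma'=\lambda^{-3/q}\Op((f_\gamma)^\lambda)$. By \eqref{coh}, \eqref{scal} and \eqref{small}, we have $\|\gamma'\|_q\le\|\gamma\|_q$ and
\[
T(\gamma')\le\lambda^{3/q'}(\lambda+o(1))T(\gamma),\qquad
\int V_\gamma\rho_{\gamma'}=\lambda^{3/q'}\Big(\frac2\alpha+o(1)\Big)T(\gamma).
\]
If the equality of constants held for infinitely many $N$, we would obtain
\[
\lambda^{3/q'}\Big(\frac2\alpha-\lambda\Big)\le\theta\qquad\text{for all }\lambda>0.
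\]
At $\lambda=1$ the two sides agree, and the derivative of the left side is $3\sigma\ne0$. This is a contradiction. Since \eqref{small} is locally uniform, the resulting threshold for $N$ is locally bounded in $\alpha$ on $\{\sigma>0\}$.

\textbf{(iii). Exponents $\alpha$ slightly above $1$.}
For $q>\frac32$ we have $\sigma>0$ at $\alpha=1$. Suppose the claim fails. By Theorem \ref{th1}(iii), there are $\alpha_n\searrow1$ and $N_n$ with $\K^{(N_n+1)}_{\alpha_n,q}=\K^{(N_n)}_{\alpha_n,q}$. By the last sentence of (ii), we may assume $N_n=N$. Let $\gamma_n$ be normalized optimizers for $\K^{(N)}_{\alpha_n,q}$. As in (ii), their mean-field operators have at most $N$ negative eigenvalues.

Normalized operators of rank at most $N$ have densities bounded in $L^1\cap L^{3/2}$, and $|x|^{-\alpha_n}\to|x|^{-1}$ in $L^2+L^\infty$. By Young's inequality, the interaction energies converge uniformly on this set. So $\gamma_n$ is a minimizing sequence for $\K^{(N)}_{1,q}$. By Theorem \ref{th1}(i) and (iii), a subsequence converges after translations to an optimizer $\gamma$, and the densities converge in $L^1\cap L^{3/2}$. The mean-field forms then converge to that of $H_\gamma$ on every finite-dimensional subspace of $H^{1/2}$. But $H_\gamma$ has infinitely many negative eigenvalues, a contradiction.\qed

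\medskip
\noindent\textit{Proof of Theorem \ref{th4}.}
The inequalities in \eqref{Kcl} follow from \eqref{interp} and Lemma \ref{semi}(b).

We next compute $\K^{\cl}_{\alpha,q}$. Since $\sigma=0$, the constraint on $\mm(\{f>0\})$ can be dropped, by \eqref{scal} and truncation. Also $q'=3\theta$ and $q'+3=6/\alpha$. Let $\Lambda=[\pi^2(q'+1)(q'+2)(q'+3)]^{-1}$. For $W\ge0$, H\"older's inequality in phase space gives
\[
\int W\rho_f-T(f)\le\|f\|_q\,\big\|(W(x)-|\xi|)_+\big\|_{q'}=\|f\|_q\,\Lambda^{1/q'}\|W\|_{6/\alpha}^{2/(2-\alpha)}.
\]
Optimizing over $W$, we find
\[
\|f\|_q^\theta\,T(f)\ge\frac\alpha2\Big(\frac{2-\alpha}2\Big)^\theta\Lambda^{-1/3}\|\rho_f\|_p^{2/\alpha}.
\]
Equality holds for $f=(W-|\xi|)^{q'-1}\one_{\{|\xi|<W\}}$, whose density is a multiple of $W^{q'+2}$. For $W=(1+|x|^2)^{-\alpha/2}$ this density is extremal in \eqref{HLS}. This proves the formula in \eqref{Kcl}.

Suppose that $\K^{(\infty)}_{\alpha,q}$ is not attained. Then $T_n\to\infty$ in Lemma \ref{cc}. Fix $\ell>0$ and a cutoff $\chi$ as in \eqref{IMS}. The quantities $\int w\rho_n$ and $\int\chi^2\rho_n$ are bounded. So Lemma \ref{semi}(a), applied to $\chi\gamma_n\chi$, gives
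\[
\K^{\cl}_{\alpha,q}\,D\big((\chi^2\rho_n)*g_\ell\big)^{1/\alpha}\le\|\gamma_n\|_q^\theta\big(T_n+O(1)\big)\to\K^{(\infty)}_{\alpha,q}.
\]
We use the weak lower semicontinuity of $D$, and then let $\ell\to0$ and $\chi\to1$. Since $D(\rho)=1$, we obtain $\K^{\cl}_{\alpha,q}\le\K^{(\infty)}_{\alpha,q}$. This proves the assertion on existence.

Any optimizer is trace class by Theorem \ref{thA}. As in the proof of Theorem \ref{th2}(i) and (ii), its rank is infinite for $\alpha\le1$ and finite for $\alpha>1$.

Finally let $\alpha>1$. If the sequence is eventually constant, then $\K^{(N)}_{\alpha,q}=\K^{(\infty)}_{\alpha,q}\le\K^{\cl}_{\alpha,q}$ for large $N$. Conversely, suppose that $\K^{(N)}_{\alpha,q}\le\K^{\cl}_{\alpha,q}$. Then either $\K^{(\infty)}_{\alpha,q}=\K^{(N)}_{\alpha,q}$, or $\K^{(\infty)}_{\alpha,q}<\K^{\cl}_{\alpha,q}$ and there is an optimizer of finite rank. In both cases the sequence is eventually constant.\qed

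\section{Appendix}

Here we prove the integrability of optimizers that was used in Sections \ref{S3} and \ref{S4}.

\begin{theorem}\label{thA}
Let $q>1$ and $\sigma\le0$, and let $\gamma$ be a normalized optimizer for $\K^{(\infty)}_{\alpha,q}$. Then $\Tr\gamma<\infty$. If $\sigma<0$, then $\Tr\gamma\le C(\alpha,q)$.
\end{theorem}

The proof rests on a linear estimate. In the semiclassical approximation, the density of $(\sD-V)_-^{\kappa-1}$ is a multiple of $V^{\kappa+2}$. The lemma turns this into an upper bound in an integrated sense.

\begin{lemma}\label{density}
Let $\kappa\ge1$, $m=\kappa+2$ and $F_t(v)=v^m\min\{v,t\}$. Let $0\le V\in L^{r_0}$ for some $3<r_0<\infty$. Let $\mu_j$ be the negative eigenvalues of $\sD-V$, with orthonormal eigenfunctions $u_j$, and put $\varrho=\sum_j|\mu_j|^{\kappa-1}|u_j|^2$. Then, with $C$ depending only on $\kappa$,
\begin{align}
\int F_t(\varrho^{1/m})&\le C\int F_t(V)&&\text{for all }t>0,\label{Ft}\\
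\int\varrho^{r/m}&\le C\int V^r&&\text{for all }m\le r\le m+1.\label{Lr}
\end{align}
\end{lemma}

\begin{proof}
We may assume $\int F_t(V)<\infty$. Let $W$ have compact support, with $0\le W\le t$. Let $-a_j$ be the negative eigenvalues of $\sD-V-W$ in increasing order, and let $b_j=|\mu_j|$. By the min-max principle, $0\le a_j-b_j\le\min\{a_j,t\}$. Moreover,
\[
b_j+\langle u_j,Wu_j\rangle\le\big\langle u_j,(\sD-V-W)_-u_j\big\rangle.
\]
For any finite number $n$ of eigenfunctions, Ky Fan's principle, Jensen's inequality and convexity give
\[
\sum_{j\le n}a_j^\kappa\ge\sum_{j\le n}\big(b_j+\langle u_j,Wu_j\rangle\big)^\kappa\ge\sum_{j\le n}\big(b_j^\kappa+\kappa b_j^{\kappa-1}\langle u_j,Wu_j\rangle\big).
\]
Since $a_j^\kappa-b_j^\kappa\le\kappa a_j^{\kappa-1}\min\{a_j,t\}$, we deduce from \eqref{CLR} that
\[
\int W\varrho\le\sum_ja_j^{\kappa-1}\min\{a_j,t\}\le C\int F_t(V+W)\le C_1\int F_t(V)+C_1\int W^{m+1}<\infty.
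\]
The third inequality uses $F_t(2v)\le2^{m+1}F_t(v)$.

Choose $W=\eps\min\{\varrho^{1/m},t\}\one_B$, where $B$ is a ball and $C_1\eps^m\le\frac12$, $0<\eps\le1$. Then $W\varrho=\eps F_t(\varrho^{1/m})\one_B$ and $W^{m+1}\le\eps^mW\varrho$. Absorbing the last integral and letting $B$ exhaust $\R^3$ proves \eqref{Ft}.

For $0<b<1$ we have
\begin{equation}\label{mellin}
\int_0^\infty F_t(v)\,\frac{dt}{t^{1+b}}=\frac{v^{m+1-b}}{b(1-b)}.
\end{equation}
This gives \eqref{Lr} for $m<r<m+1$, with the same constant as in \eqref{Ft}. The endpoints follow by monotone convergence, since $F_t(v)\nearrow v^{m+1}$ as $t\to\infty$ and $F_t(v)/t\nearrow v^m$ as $t\to0$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{thA}.}
Let $V=V_\gamma$ and $r_0=6/\alpha=3\theta+3$. By \eqref{interp} and \eqref{HLS}, $\|V\|_{r_0}\le C(\alpha,q)$. If $\sigma<0$, that is $q'>3\theta$, choose $\kappa\in[1,q']$ with $3\theta<\kappa<3\theta+1$. If $\sigma=0$, take $\kappa=q'=3\theta$. With $m=\kappa+2$ we have
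\[
m<r_0\le m+1,
\]
and the second inequality is strict when $\sigma<0$. By \eqref{EL} and \eqref{value}, $\gamma=\sum_j(|\mu_j|/\theta)^{q'-1}\proj{u_j}$ with $|\mu_j|\le\theta$. So, with $\varrho$ as in Lemma \ref{density},
\begin{equation}\label{dom}
\rho_\gamma\le C\varrho,\qquad V\le C\,\varrho*|x|^{-\alpha}.
\end{equation}

\emph{Step 1. Iteration.}
Suppose that $V\in L^r$ with $m<r\le r_0$. Then $\varrho\in L^{r/m}$ by \eqref{Lr}. By \eqref{dom} and \eqref{HLS}, $V\in L^{\tilde r}$ with $\frac1{\tilde r}=\frac mr-1+\frac2{r_0}$. Thus
\[
\frac1{\tilde r}-\frac1r=(m-1)\Big(\frac1r-\frac1{r_0}\Big)+\frac{m+1-r_0}{r_0}.
\]
If $r_0<m+1$ or $r<r_0$, this gain is positive, and it increases along the iteration. After finitely many steps $\tilde r\le m$. Then $V\in L^m$ by interpolation, and $\varrho\in L^1$ by \eqref{Lr}. For $\sigma<0$ we can start at $r=r_0$, and all bounds depend only on $\alpha$ and $q$. This proves the theorem in that case.

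\emph{Step 2. An initial gain for $\sigma=0$.}
Now $r_0=m+1$ and $p=\frac{m+1}m$. It remains to show that $V\in L^r$ for some $r<r_0$. Let $v=\varrho^{1/m}$, which lies in $L^{m+1}$ by \eqref{Lr}. The function $\psi(t)=\int F_t(v)$ is bounded and non-decreasing, and it tends to zero as $t\to0$. For $\tau>0$ put
\[
V_1=(\varrho\one_{\{v\le\tau\}})*|x|^{-\alpha},\qquad V_2=(\varrho\one_{\{v>\tau\}})*|x|^{-\alpha}.
\]
We apply \eqref{HLS} with the exponents $p$ and $s=\frac{m(m+1)}{m^2+1}\in(1,p)$. This gives
\[
\int V_1^{m+1}\le C\Big(\int_{\{v\le\tau\}}v^{m+1}\Big)^m\le C\psi(\tau)^m
\]
and
\[
\int V_2^m\le C\Big(\int_{\{v>\tau\}}v^{ms}\Big)^{m/s}\le C\Big(\tau^{ms-m-1}\int v^{m+1}\Big)^{m/s}\le\frac C\tau .
\]
By \eqref{Ft} and \eqref{dom},
\[
\psi(t)\le C\int V_1^{m+1}+Ct\int V_2^m\le C\psi(\tau)^m+C\,\frac t\tau.
\]
Take $t=\tau^2$. Since $m\ge3$ and $\psi$ is bounded, there is $C_0\ge1$ with
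\[
\psi(\tau^2)\le C_0\big(\psi(\tau)^3+\tau\big)\qquad\text{for all }\tau>0.
\]
Let $\eps=1/(2C_0)$, and choose $0<\tau_0\le\eps^3$ with $\psi(\tau_0)\le\eps$. By induction, $\psi(\tau_0^{2^k})\le\eps^{2^k}$ for all $k\ge0$. As $\psi$ is monotone, $\psi(t)\le t^\delta$ for some $\delta\in(0,1)$ and all small $t$.

By \eqref{mellin}, $v\in L^{m+1-b}$ for $0<b<\delta$. So $\varrho\in L^{\tilde p}$ for some $1<\tilde p<p$, and \eqref{dom} and \eqref{HLS} give $V\in L^r$ for some $r<r_0$. Step 1 completes the proof.\qed

\end{document}
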